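\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\km}{\operatorname{k}^{\rm M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Kbb}{\mathbb{K}}
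\newcommand{\Kfrak}{\mathfrak{K}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Galk}{{\Gal_{k_0}}}
\newcommand{\Autc}{\Aut^{\rm c}}
\newcommand{\UAutc}{\underline{\Aut}^{\rm c}}
\newcommand{\eps}{\varepsilon}

\title{The mod-$\ell$ I/OM for single varieties and for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of dimensions in which the mod-$\ell$ abelian-by-central variant of the {\sc Ihara/Oda-Matsumoto} conjecture holds, over any field of characteristic $\neq\ell$.
In dimension $\geq 2$ it already holds one variety at a time: every smooth variety has a basis of open subsets $U$ such that each automorphism of the finite group $\pi^c(U)$ acts on $\pi^a(U)$ as a scalar multiple of a Galois element.
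In dimension one {\sc Topaz's} formulation fails in general, but the absolute Galois group is exactly the outer automorphism group of the functor $\pi^c$ on curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\sc Ihara} asked whether $\Gal_\Q$ accounts for all the automorphisms of the geometric fundamental group functor on $\Q$-varieties, and {\sc Oda-Matsumoto} conjectured that it does.
This assertion, the ``I/OM,'' was proved by {\sc Pop} \cite{Pop}, along with a pro-$\ell$ abelian-by-central refinement.
{\sc Topaz} \cite{Top} then showed that two \emph{finite} quotients of the geometric fundamental group of a variety $X$ carry enough information: the mod-$\ell$ abelian quotient $\pi^a(X)$, and the mod-$\ell$ abelian-by-central quotient $\pi^c(X)$.

Write $\UAutc(\pi^a(X))$ for the group of automorphisms of $\pi^a(X)$ which respect the commutator relations of $\pi^c(X)$, taken modulo scalars, and $\UAutc(\pi^a|_\Vc)$ for its analogue for a category $\Vc$ of $k_0$-varieties.
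The main theorem of \cite{Top} says that $\Galk\to\UAutc(\pi^a|_\Vc)$ is an isomorphism if $k_0$ is infinite and perfect and $\Vc$ is ``$5$-connected.''
This requires $\Vc$ to contain arbitrarily small open subsets of varieties of dimension $\geq5$, along with many morphisms.
We remove the conditions on $k_0$, we treat all dimensions, and we show that the rigidity is already present in a single finite group.

\vskip 5pt
\noindent{\bf Main Theorem:}
{\em Let $k_0$ be any field of characteristic $\neq\ell$.
\begin{enumerate}
\item Every smooth $k_0$-variety of dimension $\geq2$ has a basis of open subsets $U$ for which the map $\Galk\to\UAutc(\pi^a(U))$ is surjective.
\item The map $\Galk\to\UAutc(\pi^a|_\Vc)$ is an isomorphism for every $2$-connected category $\Vc$. If $\#\Galk>2$, this fails for some $1$-connected category.
\item The map $\Galk\to\Out(\pi^c|_\Vc)$ is an isomorphism for every full category $\Vc$ of $k_0$-varieties which contains the smooth affine curves.
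\end{enumerate}}
\vskip 5pt

In (1) there is no compatibility with morphisms and no passage to a limit.
In (3) the category may consist of curves alone, and one does not divide by scalars.

\begin{example}\label{ex:plane}
For every finite Galois extension $F|\Q$ there is a (reducible) curve in $\Abb^2_\Q$, with complement $U$, such that the Galois action induces an isomorphism
\[ \Gal(F|\Q)\xrightarrow{\ \cong\ }\UAutc(\pi^a(U)). \]
\end{example}

Two later works are close to ours.
{\sc Pop-Topaz} \cite{PT} prove a variant of the I/OM, with mod-$\ell$ coefficients allowed, for the category of all complements of hyperplane arrangements in $\Abb^n$, $n\geq2$, defined over a perfect field, endowed with certain projections to $\Pbb^1\smallsetminus\{0,1,\infty\}$.
A recent preprint of {\sc OpenAI} \cite{OAI} shows that every isomorphism between the mod-$\ell$ Milnor K-rings of two function fields of transcendence degree $\geq2$ over algebraically closed fields comes, up to a scalar, from an isomorphism of perfect closures.
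The positive half of (2) can be deduced from that theorem, and we claim no priority for it. We obtain it from a stronger statement about \emph{endomorphisms} (Theorem \ref{thm:milnor}).
Assertions (1) and (3) lie outside the scope of birational reconstruction.
An automorphism of $\pi^a(U)$ has no a priori extension to the function field, and the mod-$\ell$ Milnor K-ring of a curve over an algebraically closed field vanishes in degrees $\geq 2$.
Our proofs use neither \cite{OAI}, nor the local theory of commuting pairs, nor the group configuration theorem.

\subsection{The Mod-$\ell$ Quotients}

Let $k$ be an algebraic closure of $k_0$, and put $\Galk=\Aut(k|k_0)$ and $\Lambda=\Z/\ell$.
A {\bf variety} is separated, of finite type, geometrically integral and geometrically normal. The $k_0$-varieties form the category $\Var_{k_0}$.
For a variety $X$, put $\bar X=X\otimes_{k_0}k$ and $\pi=\pi_1^{\text{\'et}}(\bar X)$.
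Put $\pi^{(2)}=[\pi,\pi]\pi^\ell$, and put $\pi^{(3)}=[\pi,\pi^{(2)}]\pi^{\ell}$ for odd $\ell$, resp. $\pi^{(3)}=[\pi,\pi^{(2)}]\pi^4$ for $\ell=2$. Then
\[ \pi^a(X):=\pi/\pi^{(2)},\qquad \pi^c(X):=\pi/\pi^{(3)},\qquad Z(X):=\pi^{(2)}/\pi^{(3)} \]
are finite $\ell$-groups.
Let $\Rc(X)$ be the kernel of the commutator map $\wedge^2\pi^a(X)\to Z(X)$.

Following \cite[\S\S1.4--1.5]{Top}, we write $\Autc(\pi^a(X))$ for the stabilizer of $\Rc(X)$ in $\Aut(\pi^a(X))$. It contains every automorphism induced by one of $\pi^c(X)$.
For a subcategory $\Vc$ of $\Var_{k_0}$, the group $\Autc(\pi^a|_\Vc)$ consists of the automorphisms $(\phi_X)_X$ of the functor $\pi^a|_\Vc$ with $\phi_X\in\Autc(\pi^a(X))$ for all $X$.
An underline denotes the quotient by $\Lambda^\times$.
Finally, $\Out(\pi^c|_\Vc)$ is the automorphism group of $\pi^c|_\Vc$, viewed as a functor to groups with outer homomorphisms.

\subsection{The Main Result -- Single Varieties}

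\begin{maintheorem}\label{thm:single}
Let $X$ be a smooth $k_0$-variety of dimension $\geq2$.
Then the affine open subsets $U$ for which
\[ \Galk\to\UAutc(\pi^a(U)) \]
is surjective form a basis of the topology of $X$.
Consequently, if $\Uc$ is the category of non-empty open subsets of $X$, with the inclusions as its only morphisms, then $\Galk\to\UAutc(\pi^a|_\Uc)$ is an isomorphism.
\end{maintheorem}

\subsection{The Main Result -- Connected Categories}

We recall the terminology of \cite[\S\S1.6--1.7]{Top}.
A {\bf birational system} $\Uc$ is a basis of neighborhoods of the generic point of a positive-dimensional variety, together with the inclusions.
For a finite, possibly empty, set $\abf\subset k_0^\times$, the category $\Uc_\abf$ is obtained by adjoining to $\Uc$ the object $\Gbb_m\smallsetminus\abf$ and all dominant morphisms to it from objects of $\Uc$.

For birational systems contained in $\Vc$, one says that $\Uc_1$ {\bf dominates} $\Uc_2$ if every object of $\Uc_2$ receives a dominant morphism in $\Vc$ from an object of $\Uc_1$, with geometrically integral fibers in case $\dim\Uc_2=1$.
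As in the proof of \cite[Lemma 11.1]{Top}, these morphisms are understood to represent one rational map.
A category $\Vc$ with a positive-dimensional object is {\bf $d$-connected} if the following hold.
\begin{enumerate}
\item Each positive-dimensional object is terminal in a birational system contained in $\Vc$.
\item Any two birational systems in $\Vc$ are the ends of a chain $\Uc_0,\ldots,\Uc_{2r}$, $r\geq1$, in which every term $\Uc$ of odd index has dimension $\geq d$, dominates its two neighbors, and satisfies $\Uc_\abf\subset\Vc$ for some $\abf$.
\end{enumerate}

\begin{maintheorem}\label{thm:connected}
The map $\Galk\to\UAutc(\pi^a|_\Vc)$ is an isomorphism if $\Vc$ is $2$-connected, and also if $\Vc=\Uc_\abf$ with $\dim\Uc\geq2$.
If $\#\Galk>2$, it is not surjective for any category $\Vc$ of affine curves which contains a birational system.
\end{maintheorem}

The last assertion applies to the full category of non-empty open subsets of $\Abb^1$, which is $1$-connected.

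\subsection{Birational-Milnor Variant}

Write $\km_*(K)$ for the mod-$\ell$ Milnor K-ring of a field $K$, and $\{t\}$ for the class of $t\in K^\times$ in $\km_1(K)=K^\times/\ell$.

\begin{maintheorem}\label{thm:milnor}
Let $K_0|k_0$ be a regular function field of transcendence degree $\geq2$, and put $K=K_0\otimes_{k_0}k$.
Every endomorphism of the graded ring $\km_*(K)$ which fixes $\{t\}$ for all $t\in K_0^\times$ is induced by a unique element of $\Galk$.
\end{maintheorem}

Neither injectivity nor surjectivity is assumed here.
Combined with Lemma \ref{lem:scalar}, this extends the two birational theorems of \cite[\S\S1.8--1.9]{Top} to transcendence degree $\geq2$ and arbitrary $k_0$.

\subsection{The Main Result -- Curves}

For a smooth affine curve $C$, let $\Ec_C$ be the category of affine varieties which admit an \'etale morphism to $C$, with the \'etale morphisms between them.
We say that $\Vc$ {\bf has enough curves} if it contains $\Ec_C$ for some $C$, and every object of $\Vc$ receives a morphism in $\Vc$ from an object of $\Ec_C$ which is surjective on $\pi^a$.
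Examples are $\Ec_C$ itself and, by Lemma \ref{lem:lefschetz}, every full subcategory of $\Var_{k_0}$ containing the smooth affine curves.

\begin{maintheorem}\label{thm:curves}
If $\Vc$ has enough curves, then the canonical maps
\[ \Lambda[[\Galk]]\to\End(\pi^a|_\Vc)\qquad\text{and}\qquad \Galk\to\Out(\pi^c|_\Vc) \]
are isomorphisms.
\end{maintheorem}

This explains what happens in dimension one.
On affine curves, every unit of the completed group algebra lifts to each $\pi^c(X)$ separately, but only the elements of $\Galk$ lift \emph{functorially}. Functorial lifts are the ones considered in \cite{PT}.
We do not know whether curves of genus zero suffice for the second isomorphism, and we do not classify all categories for which the mod-$\ell$ I/OM holds.

\subsection{A Guide Through the Paper}

After the summary in \S\ref{sec:summary}, we collect the tools in \S\S\ref{sec:milnor}--\ref{sec:bertini}.
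Theorems \ref{thm:single}, \ref{thm:milnor} and \ref{thm:curves} are proved in \S\ref{sec:rigid}, \S\ref{sec:endo} and \S\ref{sec:curves}, and these three sections are independent of each other.
Theorem \ref{thm:connected} is deduced in \S\ref{sec:conclude}.

\section{Notation and a Summary}\label{sec:summary}

We abbreviate $G=\Galk$.
For a positive-dimensional variety $X$ we write $K_0=k_0(X)$ and $K=k(X)$, and $k_0(P)\subset k$ is the residue field of a point $P\in X(k)$.
If $F|k_0$ is a finite Galois extension, then $\Gamma$ denotes its group and $X_F=X\otimes_{k_0}F$.
``Almost all'' means all but finitely many.

Replacing $k_0$ by its perfect closure changes neither $G$, nor $\bar X$, nor the open subsets of $X$, nor the schemes \'etale over $X$.
It also does not change the image of $K_0^\times$ in $K^\times/\ell$, because the characteristic is prime to $\ell$.
\emph{We therefore assume that $k_0$ is perfect.}
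Other morphisms over the original field are needed only in Lemma \ref{lem:lefschetz} and \S\ref{sec:conclude}, and there $k_0$ is arbitrary.

\subsection{Single Varieties}
The members of a pencil of divisors give a subspace of $K^\times/\ell$ on which the product vanishes.
We remove many pencils from $X$, indexed by the vertices of a graph, in such a way that adjacent pencils share a member.
These pencils can be recognized from the product, so every automorphism acts on the graph, and the graph is designed to leave room for Galois symmetries only.
The recognition of pencils is modeled on the local components of resonance varieties of line arrangements \cite{Falk}. The use of rigid graphs to prescribe an automorphism group goes back to {\sc Frucht} \cite{Frucht}.

\subsection{Endomorphisms}
As in \cite[\S\S6, 10]{Top}, we begin by showing that an endomorphism preserves the subgroups attached to one-variable subfields defined over $k_0$.
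We then read the Steinberg relations for $x+y$ and $xy$ in the completion at a point $P$, and they produce an embedding $k_0(P)\to k$ directly.
These embeddings glue to an element of $G$.
Three-term relations and values at points also appear in \cite{PT} and \cite{OAI}, after inertia groups have been recovered.

\subsection{Curves}
Kummer covers show that an endomorphism of $\pi^a$ preserves many Galois submodules, and a density argument puts it in $\Lambda[[G]]$.
Since $Z(X)$ is a quotient of $\pi^a$ of a cover of $X$, one can compute the action on commutators in two ways, and this shows that the element is group-like.
This plan is suggested by Tannaka duality and by {\sc Nori's} use of the endomorphism algebra of a homology functor; see \cite{ABV} for the case of curves.

\section{Milnor K-Theory and Cohomology}\label{sec:milnor}

\subsection{Symbols}

We write $\km_1(K)$ additively.
Constants vanish in $\km_1(K)$, so the product is alternating.
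If $f,g,h\in K^\times$ satisfy a $k$-linear relation with three non-zero coefficients, then the Steinberg relation gives
\begin{equation}\label{eq:three}
(\{f\}-\{h\})\cdot(\{g\}-\{h\})=\{f,g\}+\{g,h\}+\{h,f\}=0.
\end{equation}
A subspace of $\km_1(K)$ is {\bf isotropic} if the product vanishes on it.
For a finitely generated extension $L|K$, the kernel of $\km_1(K)\to\km_1(L)$ is finite by Kummer theory, and it is zero if $K$ is algebraically closed in $L$.

Let $D$ be a prime divisor on a smooth model of $K|k$, and let $v_D:\km_1(K)\to\Lambda$ be the order along $D$.
If $v_D(z)=0$, then $z$ has a restriction $z|_D\in\km_1(k(D))$, and the tame symbol shows that
\begin{equation}\label{eq:residue}
w\cdot z=0,\quad v_D(w)\neq0,\quad v_D(z)=0\quad\Longrightarrow\quad z|_D=0.
\end{equation}

Let $P$ be a closed point of a smooth model of dimension $\geq2$, and let $\hat K_P$ be the fraction field of its completed local ring.
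The units of this ring are $\ell$-th powers. Hence a class $z$ with $v_D(z)=0$ for all $D\ni P$ dies in $\km_1(\hat K_P)$.
Suppose that $x(P)=0$ and $dx(P)\neq0$.
The tame symbol along $x=0$, followed by the order of vanishing at $P$, is a homomorphism $\partial_x:\km_2(\hat K_P)\to\Lambda$.
If $y,z$ vanish at $P$, and each of $dy(P),dz(P)$ is linearly independent of $dx(P)$, then
\begin{equation}\label{eq:double}
\partial_x\{x,y\}=1,\qquad\partial_x\{y,z\}=0.
\end{equation}

\subsection{Galois vs. Milnor}

Fix an isomorphism of groups $\mu_\ell\cong\Lambda$, and put
\[ H(X):=\HH^1(\bar X,\mu_\ell)=\Hom(\pi^a(X),\Lambda)\subset\km_1(K). \]
For smooth $X$, this finite group consists of the classes $z$ with $v_D(z)=0$ for all prime divisors $D$ of $\bar X$.
The transpose of the action of $\tau\in G$ on $\pi^a(X)$ is $\chi(\tau)\tau^{-1}$, where $\chi$ is the mod-$\ell$ cyclotomic character.
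Thus an automorphism of $\pi^a(X)$ comes from $\Lambda^\times\times G$ if and only if its transpose does.

\begin{fact}\label{fact:dual}
Let $X$ be smooth.
\begin{enumerate}
\item Every point of $X$ has an affine neighborhood $U$ with $\Pic(\bar U)/\ell=0$. This property passes to open subsets.
\item For such $U$, the subspace $\Rc(U)$ is the annihilator of the kernel of $\wedge^2H(U)\to\km_2(K)$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) We may assume that $X$ is affine and that the point is closed.
The group $\Pic(\bar X)/\ell$ embeds in $\HH^2(\bar X,\mu_\ell)$, so it is finite.
Each line bundle on $\bar X$ is trivial near the finite set lying above our point, hence on a $G$-stable neighborhood of this set.
It remains to note that restriction to an open subset is surjective on Picard groups.

(2) The Kummer sequence gives $\HH^2(\bar U,\mu_\ell)\subset\Br(\bar U)\subset\Br(K)$.
If $\Pi$ is the maximal pro-$\ell$ quotient of $\pi_1^{\text{\'et}}(\bar U)$, then $\HH^2(\Pi,\Lambda)\subset\HH^2(\bar U,\Lambda)$ by Hochschild-Serre.
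By the Merkurjev-Suslin isomorphism $\km_2(K)\cong\Br(K)[\ell]$ \cite{MS}, the cup product $H(U)^{\otimes2}\to\HH^2(\Pi,\Lambda)$ therefore has the same kernel as the product in $\km_*(K)$. In particular it is alternating.
The claim is now the duality between cup products and commutator relations \cite[Proposition 3.9.13]{NSW}; compare \cite[\S4]{Top}.
\end{proof}

For a birational system $\Uc$ one has $\km_1(K)=\bigcup_{U\in\Uc}H(U)$.
Since $\km_*(K)$ is a quadratic algebra, the transpose of an element of $\Autc(\pi^a|_\Uc)$ extends to an automorphism of $\km_*(K)$, and this automorphism determines the element.

\section{Jets and Bertini}\label{sec:bertini}

\subsection{Prescribing Jets}

The {\bf jet} of a function $g$ at $P\in X(k)$ is the pair $(g(P),dg(P))$.

\begin{lemma}\label{lem:jets}
Let $X$ be a smooth affine $k_0$-variety, and let $F|k_0$ be finite and Galois.
\begin{enumerate}
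\item Every positive-dimensional locally closed subset of $\bar X$ has infinitely many points $P$ with $F\subset k_0(P)$.
\item Let $P_1,\ldots,P_r$ be pairwise non-conjugate points with $F\subset k_0(P_j)$. One can choose $g\in\Oc(X_F)$ so that the functions $\gamma g$, $\gamma\in\Gamma$, have arbitrarily prescribed $k_0(P_j)$-rational jets at each $P_j$. One can prescribe in addition the values of $g$ at finitely many other closed points of $X_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some element of $\Oc(X)$ takes almost all values on the subset, and infinitely many $a\in k$ satisfy $F\subset k_0(a)$.

(2) Let $\mf$ be the maximal ideal under $P_j$, and put $\kappa=k_0(P_j)$.
As $\kappa|k_0$ is separable, the jet identifies $\Oc(X)/\mf^2$ with $\kappa\oplus(\Omega_X\otimes\kappa)$.
Now use $\kappa\otimes_{k_0}F=\prod_\Gamma\kappa$ and the Chinese remainder theorem.
\end{proof}

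\begin{lemma}\label{lem:free}
Let $M\subset\km_1(K)$ be a finite subspace, and let $F|k_0$ be finite and Galois.
Then there is an $e\in F(X)^\times$ such that the classes $\{\gamma e\}$, $\gamma\in\Gamma$, are linearly independent modulo $M$.
\end{lemma}
\begin{proof}
Shrink $X$ so that it is smooth and affine with $M\subset H(X)$.
By Lemma \ref{lem:jets}, choose $P$ and $e$ with $e(P)=0$, $de(P)\neq0$, and $(\gamma e)(P)\neq0$ for $\gamma\neq1$.
If $\sum c_\gamma\{\gamma e\}\in H(X)$, then the order along the component of $e=0$ through $P$ gives $c_1=0$.
Since $H(X)$ is $G$-stable, all $c_\gamma$ vanish.
\end{proof}

Taking $F\supset\mu_\ell$ arbitrarily large, we see that $\Lambda[[G]]$ acts faithfully on $\pi^a|_\Uc$ for every birational system $\Uc$.
This proves \emph{all the injectivity and uniqueness assertions} in Theorems \ref{thm:single}--\ref{thm:curves}.

\subsection{Irreducibility}

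\begin{lemma}\label{lem:bertini}
Let $F$ be any field with algebraic closure $k$, let $X$ be a smooth affine $F$-variety of dimension $\geq2$, and let $Y\to X\otimes_Fk$ be a connected finite \'etale cover.
Let $I\subset\Oc(X)$ be an ideal of finite codimension, and let $h_1,\ldots,h_r\in\Oc(X)$.
Then there is a $g\in I$ such that the zero locus of each $g+h_j$ on $Y$ is irreducible.
\end{lemma}
\begin{proof}
We use two forms of Bertini's theorem for a quasi-finite morphism from an irreducible $k$-variety of dimension $\geq2$ to a projective space.
First, the preimage of a general hyperplane is irreducible \cite[Th\'eor\`eme 6.3(4)]{Jou}.
Second, if $F$ is finite, then the proportion of degree $d$ forms over $F$ whose zero locus has irreducible preimage tends to $1$ as $d\to\infty$ \cite[Theorem 1.6]{CP}.

Suppose that $F$ is infinite.
Let $E\subset I$ be a finite-dimensional subspace containing generators of $I$, as well as their products with generators of the algebra $\Oc(X)$.
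The linear system $E+Fh_j$ defines a quasi-finite morphism on the complement of a finite subset of $Y$.
Zero loci on $Y$ have no isolated points, so a general member has irreducible zero locus on $Y$.
This condition is invariant under scaling, so it holds for $g+h_j$ with $g\in E$ general.

If $F$ is finite, embed $X$ in an affine space.
The proportion of polynomials $g$ of degree $\leq d$ for which all the $g+h_j$ have irreducible zero locus on $Y$ tends to $1$.
The proportion of those which lie in $I$ is at least $1/\#(\Oc(X)/I)$.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
Let $k_0$ be arbitrary. Every $k_0$-variety $X$ receives a morphism from an object of $\Ec_{\Abb^1}$ which is surjective on $\pi^a$.
\end{lemma}
\begin{proof}
The case of a point is trivial.
Open immersions of varieties are surjective on $\pi^a$, so we may assume that $X$ is affine and \'etale over an affine space. This settles the case of curves.
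If $\dim X\geq2$, choose a maximal ideal $\mf$ with separable residue field and $h\in\mf\smallsetminus\mf^2$.
Apply Lemma \ref{lem:bertini} to $I=\mf^2$ and the cover $Y$ with group $\pi^a(X)$.
The smooth locus of $g+h=0$ is a variety of smaller dimension over which $Y$ stays connected. We conclude by induction.
\end{proof}

\section{Rigid Open Subsets}\label{sec:rigid}

In this section $X$ is smooth and affine of dimension $\geq2$, and $x_0\in X$ is a closed point.
Put $c=\dim H(X)$.
Let $F|k_0$ be any finite Galois extension, of degree $n$, such that $H(X)$ has a basis $z_1,\ldots,z_c$ represented by elements of $\Oc(X_F)$, and such that
\begin{equation}\label{eq:size}
\#F>(3n+3c+34)^6.
\end{equation}
Every sufficiently large $F$ qualifies. Our goal is the following.

\begin{proposition}\label{prop:rigid}
There is an affine open $U\subset X$ containing $x_0$ such that $G$ acts on $H(U)$ through $\Gamma$, and every automorphism of $H(U)$ which permutes the isotropic subspaces is given by a unique element of $\Lambda^\times\times\Gamma$.
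\end{proposition}

\subsection{The Marked Classes}

Choose non-conjugate points $P_1,P_2$, not above $x_0$, with $F\subset k_0(P_j)$.
By Lemmas \ref{lem:jets} and \ref{lem:bertini}, there are $e_1,e_2\in\Oc(X_F)$, non-vanishing above $x_0$ and with irreducible zero loci on $\bar X$, such that $e_j(P_j)=0$, $de_j(P_j)\neq0$, and none of the other functions $\gamma e_{j'}$ vanishes at $P_j$.
The divisors of the $2n$ functions $\gamma e_j$ are then distinct prime divisors.
Let $X_0\subset X$ be their complement. Writing $e_j$ also for its class, we have
\[ H_0:=H(X_0)=H(X)\oplus\Lambda[\Gamma]e_1\oplus\Lambda[\Gamma]e_2,\qquad m:=\dim H_0=c+2n. \]
Put $s=n+2c+2$, and let $t_1,\ldots,t_s$ be the following non-zero elements of $H_0$:
\begin{equation}\label{eq:marked}
e_1,\quad e_2,\quad e_1+\gamma e_2\ \ (\gamma\in\Gamma),\quad e_1+z_j,\quad e_2+z_j\ \ (1\leq j\leq c).
\end{equation}
Their conjugates span $H_0$. We will attach a rigid configuration of divisors to each conjugate.

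\subsection{A Configuration in the Plane}

For $N\geq33$, form a tree on $N$ vertices by joining three paths of lengths $1$, $2$ and $N-4$ at a common end. Let $\Delta_N$ be the complementary graph.
It has no non-trivial automorphisms, because the tree has none.
Each vertex is adjacent to all but at most four vertices, itself included. Hence \emph{any eight vertices have a common neighbor}.

\begin{lemma}\label{lem:config}
If $\#F>N^6$, there are distinct points $p_\eps\in\Pbb^2(F)$, indexed by the edges of $\Delta_N$, such that three of them are collinear if and only if the three edges have a common vertex.
\end{lemma}
\begin{proof}
Take an indeterminate $y_v$ for each vertex, and put $p_{vw}=(1:y_v+y_w:y_vy_w)$.
This point lies on the line $y_u^2T_0-y_uT_1+T_2=0$ exactly when $u\in\{v,w\}$.
Consider three edges with no common vertex.
If two of them meet, the previous sentence shows that the three points are not collinear.
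If they are pairwise disjoint, the three points are generic.
So their determinant is a non-zero polynomial of degree $3$.
The product of all these determinants has degree $<N^6$, and we specialize the $y_v$ in $F$ so that it does not vanish.
The points stay distinct, since any two edges belong to a triple with no common vertex.
\end{proof}

Choose two disjoint edges $\eps_0,\eps_1$. We call them {\bf special}, and we call the other edges {\bf ordinary}.
Change coordinates so that $p_{\eps_0}=(0:0:1)$ and $p_{\eps_1}=(0:1:0)$. Then $p_\eps=(1:a_\eps:b_\eps)$ for ordinary $\eps$.
Two distinct ordinary edges $\eps,\eps'$ are called {\bf transverse} unless they share a vertex which lies on a special edge.
For a transverse pair, the line through $p_\eps,p_{\eps'}$ misses $p_{\eps_0}$ and $p_{\eps_1}$. Therefore $a_\eps\neq a_{\eps'}$ and
\[ r_{\eps,\eps'}:=-(b_\eps-b_{\eps'})/(a_\eps-a_{\eps'})\in F^\times. \]

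\subsection{The Construction of $U$}

Put $N_i=m+32+i$ for $1\leq i\leq s$.
By \eqref{eq:size} we can fix a configuration as above for each $\Delta_{N_i}$.

We represent $t_i$ by a function $f_i\in\Oc(X_{0,F})$ such that, for each $r=r_{\eps,\eps'}$ arising from $\Delta_{N_i}$, \emph{the fiber $f_i=r$ has a point where $df_i\neq0$.}
To find one, start with any representative $f\in\Oc(X_{0,F})$ and a non-empty fiber $f=r_0$ with $r_0\in k^\times$.
This fiber has positive dimension.
By Lemma \ref{lem:jets} it contains pairwise non-conjugate points $P_r$ whose residue fields contain $F$ and an $\ell$-th root of $r/r_0$.
Prescribe the jets of $h$ so that $fh^\ell$ has value $r$ and non-zero differential at $P_r$, and put $f_i=fh^\ell$.

Let $\Delta$ be the disjoint union of copies $\Delta_{i,\gamma}$ of $\Delta_{N_i}$, for $1\leq i\leq s$ and $\gamma\in\Gamma$.
The group $\Gamma$ acts on $\Delta$ by permuting the copies. Ordinary edges in different copies count as transverse.
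Given $g_1,\ldots,g_s\in\Oc(X_{0,F})$, we attach functions to the edges of $\Delta_{i,\gamma}$ by
\[ q_{\eps_0}=1,\qquad q_{\eps_1}=\gamma f_i,\qquad q_\eps=\gamma(g_i+a_\eps f_i+b_\eps)\quad(\eps\text{ ordinary}). \]

\begin{lemma}\label{lem:choice}
The $g_i$ can be chosen so that the following hold.
\begin{enumerate}
\item For each transverse pair $\eps,\eps'$ there is a point $P\in X_0(k)$ at which $q_\eps,q_{\eps'}$ vanish with independent differentials. If $\eps,\eps'$ are disjoint, the function of no other ordinary edge vanishes at $P$.
\item For ordinary $\eps$, the divisor of $q_\eps$ on $\bar X_0$ is a prime divisor $D_\eps$ with no point above $x_0$, and the restriction $H_0\to\km_1(k(D_\eps))$ is injective. The $D_\eps$ are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
It is enough to arrange (1) for one pair in each $\Gamma$-orbit.
For each such pair we select a point $P$ with $F\subset k_0(P)$, and we prescribe the jets of all the $\gamma g_i$ there.
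By Lemma \ref{lem:jets}, the points can be taken pairwise non-conjugate and not above $x_0$, and the prescriptions are then independent.

Suppose that both edges lie in one copy, which we may take to be $\Delta_{i,1}$.
Select $P$ in the positive-dimensional set where $f_i=r_{\eps,\eps'}$ and $df_i\neq0$.
Prescribe $g_i(P)$ so that $q_\eps(P)=0$, and take $dg_i(P)$ independent of $df_i(P)$.
For an ordinary edge $\eta$ of this copy, $q_\eta(P)=0$ then means that $p_\eta$ lies on the line through $p_\eps$ and $p_{\eps'}$.
If $\eps,\eps'$ are disjoint, this forces $\eta\in\{\eps,\eps'\}$.
The two differentials are independent because $a_\eps\neq a_{\eps'}$.

Suppose that the edges lie in different copies.
The differences of the ordinary functions within a copy are non-zero and do not involve the $g_i$. Select $P$ outside their zero loci.
Prescribe the jets of the two relevant functions $\gamma g_i$ so that $q_\eps,q_{\eps'}$ vanish at $P$ with independent differentials.

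In both cases, for each remaining copy we prescribe $(\gamma g_i)(P)$ so that none of its ordinary functions vanishes at $P$. This excludes fewer than $N_i^2<\#F$ values.
We do the same for the values of $g_i$ above $x_0$.

Finally, by Lemma \ref{lem:bertini} we can modify each $g_i$, keeping these jets and values, so that all the $g_i+a_\eps f_i+b_\eps$ have irreducible zero locus on the cover of $\bar X_0$ with group $\pi^a(X_0)$.
Then $D_\eps$ is irreducible, and no non-trivial $\mu_\ell$-cover of $\bar X_0$ splits over its generic point. The same follows for all copies by conjugation.
Given distinct ordinary edges $\eps,\eta$, apply (1) to $\eps$ and an ordinary edge $\eps'\neq\eta$ disjoint from $\eps$. This shows that the divisor of $q_\eps$ is reduced and differs from $D_\eta$.
\end{proof}

Let $U\subset X_0$ be the complement of the $D_\eps$. It is affine, defined over $k_0$, and contains $x_0$.
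Writing $[\eps]=\{q_\eps\}$, we have
\[ H(U)=H_0\oplus\bigoplus_{\eps\text{ ordinary}}\Lambda\cdot[\eps], \]
and $G$ acts on this space through $\Gamma$.
The coordinate of $[\eps]$ is $\nu_\eps:=v_{D_\eps}$.

\subsection{Recognizing the Graph}

For a vertex $v$ of $\Delta$, let $W_v$ be the span of the differences $[\eps]-[\eps']$ of edges at $v$. It is isotropic by \eqref{eq:three}.
At most one edge at $v$ is special. Fix an edge $\eta_v$ at $v$, special if possible.
The elements $[\eps]-[\eta_v]$, for the edges $\eps\neq\eta_v$ at $v$, form a basis of $W_v$, with dual basis the $\nu_\eps$.
In particular $\dim W_v\geq N_1-5\geq m+4$.

\begin{lemma}\label{lem:isotropic}
Every isotropic subspace $W\subset H(U)$ of dimension $\geq m+4$ is contained in some $W_v$.
\end{lemma}
\begin{proof}
Let $\eps,\eps'$ be disjoint ordinary edges, and let $P$ be as in Lemma \ref{lem:choice}(1).
The image of $w\in W$ in $\km_1(\hat K_P)$ is $\nu_\eps(w)[\eps]+\nu_{\eps'}(w)[\eps']$, and $[\eps]\cdot[\eps']\neq0$ there by \eqref{eq:double}.
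Hence $\nu_\eps$ and $\nu_{\eps'}$ are linearly dependent on $W$.

The common kernel of the $\nu_\eps$ on $H(U)$ has dimension $m$, so four of them are independent on $W$.
The four edges meet pairwise, and therefore they have a common vertex $v$.
An ordinary edge $\eps$ which is not at $v$ is disjoint from at least two of the four, so $\nu_\eps$ vanishes on $W$.
Thus $W\subset W_v+M$, where $M=H_0+\Lambda[\eta_v]$.

As $\dim M\leq m+1$, there is a non-zero $w'\in W\cap W_v$. Choose an edge $\eps\neq\eta_v$ at $v$ with $\nu_\eps(w')\neq0$.
Write a given $w\in W$ as $w_v+z$ with $w_v\in W_v$ and $z\in M$.
Then $w'\cdot z=0$, so $z|_{D_\eps}=0$ by \eqref{eq:residue}.
If $\eta_v$ is special, then $z\in H_0$.
Otherwise $\eps,\eta_v$ are transverse, so $q_{\eta_v}$ has a simple zero along a divisor in the smooth locus of $D_\eps$. Classes from $H_0$ have order zero there, and again $z\in H_0$.
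By Lemma \ref{lem:choice}(2) we get $z=0$.
\end{proof}

\begin{lemma}\label{lem:triangle}
For distinct vertices $u,v,w$, the sum $W_u+W_v+W_w$ is direct unless $uvw$ is a triangle.
For a triangle, the relations are the multiples of
\begin{equation}\label{eq:triangle}
([uv]-[uw])+([vw]-[uv])+([uw]-[vw])=0.
\end{equation}
In particular $W_u\cap W_v=0$.
\end{lemma}
\begin{proof}
Let $x_u+x_v+x_w=0$ be a relation, with $x_u\neq0$ say.
If a vertex is the only one of the three in its copy, then the functionals $\nu_\eps$ show that its term is zero.
So the non-zero terms come from one copy.
There the classes $[\eps]$ are affinely independent, since $[\eps_0]=0$ and the others are linearly independent.
The relation therefore holds among formal combinations of edges, each with coefficient sum zero.
Hence $x_u$ is supported on edges from $u$ to $v$ and $w$, and both occur, with opposite coefficients.
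Then $x_v,x_w\neq0$, and the same reasoning applies to them.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}

Let $\sigma$ be an automorphism of $H(U)$ which permutes the isotropic subspaces.
By Lemmas \ref{lem:isotropic} and \ref{lem:triangle}, the $W_v$ are the maximal isotropic subspaces of dimension $\geq m+4$.
So $\sigma$ permutes them, and the resulting permutation of the vertices preserves triangles.
Every edge lies in a triangle, so this is an automorphism of $\Delta$.

Fix a copy $\Delta'=\Delta_{i,\gamma}$, and let $H'$ be the span of the classes of its edges.
The graphs $\Delta_{N_i}$ are connected, have different sizes, and have no non-trivial automorphisms.
Hence our automorphism agrees on $\Delta'$ with some $\tau\in\Gamma$, and $\tau^{-1}\sigma$ preserves $W_v$ for every $v\in\Delta'$.
By Lemma \ref{lem:triangle}, it multiplies the three terms of \eqref{eq:triangle} by one scalar, which may depend on the triangle.

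If $v,x,y,z$ are pairwise adjacent, the eigenvectors $[vx]-[vy]$, $[vy]-[vz]$, $[vz]-[vx]$ are pairwise independent and sum to zero. So they have the same eigenvalue.
It follows that $\tau^{-1}\sigma$ acts by one scalar on all differences of edges in a complete subgraph.
Since any eight vertices have a common neighbor, any two triangles of $\Delta'$ lie in two complete subgraphs which share a triangle.
Thus $\tau^{-1}\sigma$ acts by one scalar on all differences of edges of $\Delta'$, and these span $H'$ because $[\eps_0]=0$.
In other words, $\sigma$ agrees on $H'$ with an element $\lambda_{i,\gamma}\in\Lambda^\times\times\Gamma$.
In particular
\[ \sigma(\gamma t_i)=\lambda_{i,\gamma}\cdot\gamma t_i. \]

It remains to see that all the $\lambda_{i,\gamma}$ coincide, since the spaces $H'$ span $H(U)$.
For $\alpha,\beta\in\Gamma$, the classes $\alpha e_1$, $\beta e_2$ and $\alpha e_1+\beta e_2$ are conjugates of classes in \eqref{eq:marked}.
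As $\sigma$ is additive and $\Lambda[\Gamma]e_1\oplus\Lambda[\Gamma]e_2$ is free, their three multipliers are equal.
So all such classes have the same multiplier $\lambda$.
If $\lambda',\lambda''$ are the multipliers of $\gamma(e_1+z_j)$ and $\gamma(e_2+z_j)$, then
\[ \lambda\gamma(e_1-e_2)=\lambda'\gamma(e_1+z_j)-\lambda''\gamma(e_2+z_j). \]
Comparing the components in $\Lambda[\Gamma]e_1$ and $\Lambda[\Gamma]e_2$ gives $\lambda'=\lambda=\lambda''$.
Hence $\sigma=\lambda$, and $\lambda$ is determined by $\sigma e_1$. \qed

\subsection{Proof of Theorem \ref{thm:single}}

Every neighborhood of a point contains a closed specialization $x_0$ of that point.
By Fact \ref{fact:dual}(1), it contains an affine neighborhood of $x_0$ with $\Pic/\ell=0$ over $k$. Inside the latter, take $U$ as in Proposition \ref{prop:rigid}; it contains the original point.
By Fact \ref{fact:dual}(2), the transpose of an element of $\Autc(\pi^a(U))$ permutes the isotropic subspaces of $H(U)$.
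Hence $G\to\UAutc(\pi^a(U))$ induces an isomorphism $\Gamma\cong\UAutc(\pi^a(U))$.
For $X=\Abb^2_\Q$ every $F$ qualifies, which gives Example \ref{ex:plane}.

Now let $\phi\in\Autc(\pi^a|_\Uc)$, and let $S_U\subset\Lambda^\times\times G$ be the closed set of elements inducing $\phi_U$.
One has $S_V\subset S_U$ for $V\subset U$, and we have shown that $S_V\neq\varnothing$ for a cofinal family of $V$.
By compactness, the $S_U$ have a common element. \qed

\section{Endomorphisms of the Milnor K-Ring}\label{sec:endo}

In this section $K|k$ has transcendence degree $\geq2$.

\subsection{Geometric Subgroups}

For $t\in K\smallsetminus k$, let $\Kbb(t)$ be the algebraic closure of $k(t)$ in $K$, let $C_t$ be its smooth projective model, and put $\Kfrak(t)=\km_1(\Kbb(t))\subset\km_1(K)$.
This subspace is isotropic by Tsen's theorem.
If $f,g$ are algebraically independent, then $\Kfrak(f)\cap\Kfrak(g)$ is finite.
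Indeed, $\Kfrak(f)\oplus\Kfrak(g)$ embeds in $\km_1(k(C_f\times C_g))$, which maps to $\km_1(K)$ with finite kernel.
The next lemma is a form of \cite[Proposition 6.3]{Top}.

\begin{lemma}\label{lem:fibers}
Let $X$ be a smooth model of $K|k$ on which $t\in K\smallsetminus k$ is regular and $z\in\km_1(K)$ is represented by a unit.
For almost all $a\in k$, the fiber $t=a$ has a component $D$ with $v_D\{t-a\}\neq0$, and with $z|_D\neq0$ in case $z\notin\Kfrak(t)$.
\end{lemma}
\begin{proof}
A one-variable function field over $k$ which is algebraically closed in a larger function field makes the latter a regular extension \cite[Lemma 7.2]{Bad}.
So almost all fibers of $X\to C_t$ are integral.
At almost all points, the ramification index of $t:C_t\to\Pbb^1$ is its inseparable degree, which is prime to $\ell$.
If $z\notin\Kfrak(t)$, then $\Kbb(t)$ is algebraically closed in $K(\sqrt[\ell]{z})$ as well, by Kummer theory.
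The \'etale cover of $X$ defined by $z$ then stays integral over almost all fibers of $X\to C_t$.
\end{proof}

\subsection{A Criterion for the Identity}

\begin{proposition}\label{prop:identity}
Let $\sigma$ be a graded endomorphism of $\km_*(K)$, and put $\theta=\sigma-1$ on $\km_1(K)$.
If $\theta$ takes finitely many values on $k(t)^\times$ for every $t\in K_0$, then $\sigma$ is the identity.
\end{proposition}
\begin{proof}
Call $f\in K$ \emph{bounded} if $\theta$ takes finitely many values on $k(f)^\times$.
Let $f,g$ be bounded and algebraically independent, and put $h=f+g$. We claim that
\begin{equation}\label{eq:bounded}
\theta\{h-c\}-\theta\{h\}\in\Kfrak(f)\cap\Kfrak(g)\qquad\text{for all }c\in k.
\end{equation}
Fix $c$. Choose a smooth model on which $(f,g)$ is a flat morphism to $\Abb^2$, and on which $\theta\{h-c\}$ and the finitely many classes $\theta\{f-a\}$, $\theta\{g-b\}$ are represented by units.
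For $a+b=c$, put $z_a=\theta\{h-c\}-\theta\{g-b\}$.
Applying $\sigma$ to \eqref{eq:three} gives
\[ \Big(\Big\{\frac{f-a}{g-b}\Big\}+\theta\{f-a\}-\theta\{g-b\}\Big)\cdot\Big(\Big\{\frac{h-c}{g-b}\Big\}+z_a\Big)=0. \]
Along a component $D$ of $f=a$, the function $g-b$ is a unit and $(h-c)/(g-b)$ restricts to $1$.
By \eqref{eq:residue}, $z_a|_D=0$ whenever $v_D\{f-a\}\neq0$.
Since $z_a$ takes finitely many values, Lemma \ref{lem:fibers} shows that $z_a\in\Kfrak(f)$ for almost all $a$.
That is, $\theta\{h-c\}-\theta\{g-b\}\in\Kfrak(f)$ for almost all $b$.
Subtracting the same statement for $c=0$, and then exchanging $f$ and $g$, proves \eqref{eq:bounded}.

By \eqref{eq:bounded}, the sum of two algebraically independent bounded elements is bounded.
Let now $f,g$ be bounded and algebraically dependent.
If one of $f,g,f+g$ is constant, then $f+g$ is clearly bounded.
Otherwise choose $y\in K_0$ algebraically independent of $f$. Then $f+y$, $(f+y)+g$ and $(f+y+g)-y$ are bounded in turn.
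The bounded elements $at$, with $a\in k$ and $t\in K_0$, generate $K$ additively. So every element of $K$ is bounded.

Let $h$ be non-constant, and put $z=\theta\{1-1/h\}$.
By \eqref{eq:bounded} with $g=h-f$, we have $z\in\Kfrak(f)$ for every $f$ algebraically independent of $h$.
Suppose that $z\neq0$, and take $x,y\in K$ with $dx\wedge dy\neq0$.
By the birational Bertini theorem \cite[Lemma 9.1(1)]{Top}, the field $K(\sqrt[\ell]{z})$ is regular over $k(x+ay)$ for almost all $a\in k$, and then $z\notin\Kfrak(x+ay)$.
But $x+ay$ is algebraic over $k(h)$ for at most one $a$, a contradiction.
Hence $z=0$. As $1-1/h$ runs through all non-constant elements, $\theta=0$.
\end{proof}

\subsection{The Embedding Attached to a Point}

Let $\sigma$ be as in Theorem \ref{thm:milnor}. We first note that
\begin{equation}\label{eq:stable}
\sigma\Kfrak(t)\subset\Kfrak(t)\qquad\text{for all }t\in K_0\smallsetminus k_0.
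\end{equation}
Indeed, let $w\in\Kfrak(t)$, and let $m_a\in k_0[T]$ be the minimal polynomial of $a\in k$.
Then $w\cdot\{m_a(t)\}=0$, so $\sigma w\cdot\{m_a(t)\}=0$.
As $m_a$ is separable, \eqref{eq:residue} and Lemma \ref{lem:fibers} give $\sigma w\in\Kfrak(t)$.

Let $X$ be a smooth model of $K_0|k_0$, let $P\in X(k)$, and put $\kappa=k_0(P)$.
Call $t\in K_0$ a {\bf parameter} if $t$ is regular at $P$ and $dt(P)\neq0$.
For such $t$, the map $\bar X\dashrightarrow C_t$ is defined at $P$, and $t':=t-t(P)$ is a uniformizer at the image point $P_t$.
By \eqref{eq:stable} we may define
\[ \alpha_t(a):=\ord_{P_t}(\sigma\{t-a\})\in\Lambda\qquad(a\in k). \]
The image of $\sigma\{t-a\}$ in $\km_1(\hat K_P)$ is $\alpha_t(a)\{t'\}$.

\begin{lemma}\label{lem:point}
There is a $\tau_P\in G$ such that, for every parameter $t$, one has $\alpha_t(a)=1$ if $a=\tau_P(t(P))$, and $\alpha_t(a)=0$ otherwise.
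\end{lemma}
\begin{proof}
Let $m\in k_0[T]$ be irreducible. Since $\sigma$ fixes $\{m(t)\}$, we have
\begin{equation}\label{eq:orbit}
\sum_{m(a)=0}\alpha_t(a)=\begin{cases}1&\text{if }m(t(P))=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $x,y$ be parameters with independent differentials at $P$. Put $z=x+y$ and
$\alpha=\alpha_x(a)$, $\beta=\alpha_y(b)$, $\gamma=\alpha_z(a+b)$.
Apply $\sigma$ to the relation \eqref{eq:three} for $x-a$, $y-b$, $z-a-b$, and pass to $\hat K_P$. This gives
$\alpha\beta\{x',y'\}+\beta\gamma\{y',z'\}+\gamma\alpha\{z',x'\}=0$.
Applying $\partial_{x'}$ and $\partial_{y'}$, we find
\begin{equation}\label{eq:abc}
\alpha\beta=\beta\gamma=\gamma\alpha.
\end{equation}
If $x(P)$, $y(P)$ and $b$ are non-zero, then \eqref{eq:abc} also holds with $\gamma=\alpha_{xy}(ab)$.
To see this, use $xy-ab=b(x-a)+x(y-b)$, and note that $\sigma\{x\}=\{x\}$ dies in $\km_1(\hat K_P)$.

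Take $y(P)=0$ and $b=0$ in the additive case. Then $\beta=1$ by \eqref{eq:orbit}, so $\alpha_x(a)=\alpha_{x+y}(a)\in\{0,1\}$.
Thus two parameters with the same value and independent differentials at $P$ have the same function $\alpha$.
If their differentials are dependent, we compare both with a third parameter.
So $\alpha_t$ depends only on $t(P)$. Put
\[ S=\{(t(P),a)\ :\ t\text{ a parameter},\ \alpha_t(a)=1\}\subset\kappa\times k. \]
By \eqref{eq:orbit}, the set $S$ projects onto $\kappa$, and for $c\in k_0$ one has $(\xi,c)\in S$ if and only if $\xi=c$.

Any two elements of $\kappa$ are values of parameters with independent differentials.
Hence \eqref{eq:abc} shows that $S$ is closed under sums, and under products of elements with non-zero first coordinates (their second coordinates are then non-zero too).
Writing $s=(s+1)+(-1)$ removes this restriction.
So $S$ is a $k_0$-subalgebra of $\kappa\times k$.
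Its second projection has zero kernel, so $S$ is a field.
Its first projection is therefore bijective, and $S$ is the graph of a $k_0$-embedding $\kappa\to k$. Extend this embedding to $\tau_P\in G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:milnor}}

Let $x,y\in K_0$ satisfy $dx\wedge dy\neq0$.
Shrink $X$ so that both are parameters at every point.
The image of $\bar X\to C_x\times C_y$ contains a dense open set $W$. Let $W_x,W_y$ be its projections.
By Lemma \ref{lem:point}, for $\xi\in W_x$ there is a unique $a=a_x(\xi)\in k$ with $\ord_\xi(\sigma\{x-a\})\neq0$, and this order is $1$. Define $a_y$ in the same way.
The lemma also shows that for each $(\xi,\eta)\in W$,
\begin{equation}\label{eq:pair}
(a_x(\xi),a_y(\eta))\ \text{ is $G$-conjugate to }\ (x(\xi),y(\eta)).
\end{equation}

Given $\xi_1,\ldots,\xi_r\in W_x$, choose $\eta$ with $(\xi_j,\eta)\in W$ and $x(\xi_j)\in k_0(y(\eta))$ for all $j$.
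By \eqref{eq:pair}, an element of $G$ carrying $y(\eta)$ to $a_y(\eta)$ carries each $x(\xi_j)$ to $a_x(\xi_j)$.
By compactness there is a $\tau_x\in G$ with $a_x(\xi)=\tau_x(x(\xi))$ for all $\xi\in W_x$.
It is determined by this identity for almost all $\xi$, so it depends only on $x$.
Given $\eta\in W_y$, choose $\xi$ with $(\xi,\eta)\in W$ and $y(\eta)\in k_0(x(\xi))$.
Then \eqref{eq:pair} gives $a_y(\eta)=\tau_x(y(\eta))$. Hence $\tau_y=\tau_x$.
Any two elements of $K_0$ with non-zero differentials have a common partner $y$, so $\tau=\tau_x$ is independent of $x$.

For $\xi\in W_x$ and $a\in k$, the class $\sigma\tau\{x-a\}=\sigma\{x-\tau a\}$ now has the same order at $\xi$ as $\{x-a\}$.
So $\sigma\tau-1$ maps $k(x)^\times$ into the finite group $\HH^1(W_x,\mu_\ell)$.
As $k_0$ is perfect, every non-constant element of $K_0$ is a power of some $x\in K_0$ with $dx\neq0$.
Proposition \ref{prop:identity} gives $\sigma\tau=1$. \qed

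\section{Curves}\label{sec:curves}

In this section $\Vc$ has enough curves, and $\Ec=\Ec_C\subset\Vc$ is as in the definition.
Put $A=\Lambda[[G]]$.

\subsection{Kummer Covers}

For $X\in\Ec$, the ring $A$ acts on $\km_1(K)$ on the right, by transposing its action on the groups $\pi^a$.
Let $F|k_0$ be finite and Galois with $\mu_\ell\subset F$, and let $V_F$ be the image of $F(X)^\times$ in $\km_1(K)$.
Then $A$ acts on $V_F$ through $\Lambda[\Gamma]$, and $eA$ is the span of the conjugates of $e$.
Call $e\in V_F$ {\bf free} if its annihilator in $\Lambda[\Gamma]$ is zero.
By Lemma \ref{lem:free}, for every finite submodule $M$ there is a free $e$ with $eA\cap M=0$.
In that case $e+f$ is free for all $f\in M\cap V_F$.

\begin{lemma}\label{lem:kummer}
Let $e_1,\ldots,e_r\in V_F$ be free, and suppose that the sum $M=\sum e_jA$ is direct.
Then there is a morphism $Y\to X$ in $\Ec$ with $k(Y)=K(\sqrt[\ell]{M})$.
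It can be taken finite if the $e_j$ are represented by units on $X_F$.
\end{lemma}
\begin{proof}
Representatives of the $e_j$ define a morphism from an affine open subset of $X$ to the torus $\operatorname{Res}_{F|k_0}\Gbb_m^r$.
Let $Y$ be the pullback of the $\ell$-th power map.
Then $\bar Y$ is obtained by extracting $\ell$-th roots of all the $\gamma e_j$. These classes are independent, so $\bar Y$ is integral.
\end{proof}

\subsection{The Abelian Quotient}

\begin{proposition}\label{prop:end}
Every endomorphism $\phi$ of $\pi^a|_\Vc$ is given by an element $u\in A$.
\end{proposition}
\begin{proof}
Let $X\in\Ec$. The transposes of $\phi$ on the affine open subsets of $X$ define an endomorphism $\sigma$ of $\km_1(K)$.
For free $e$, Lemma \ref{lem:kummer} exhibits $eA$ as the kernel of a map $\km_1(K)\to\km_1(k(Y))$ arising from $\Ec$. Hence $\sigma e\in eA$.

Let $T\subset\km_1(K)$ be finite. Choose $F$ and a finite submodule $M\subset V_F$ containing $T$ and $\sigma T$, and then a free $e$ with $eA\cap M=0$.
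Write $\sigma e=eu$, and for $f\in T$ write $\sigma(e+f)=(e+f)u'$, with $u,u'\in\Lambda[\Gamma]$.
Then $e(u-u')=fu'-\sigma f$ lies in $eA\cap M=0$. So $u=u'$ and $\sigma f=fu$.
Thus $\sigma$ agrees with an element of $A$ on every finite set. By compactness, $\sigma$ is given by some $u_X\in A$.

An \'etale morphism $X\to C$ shows that $u_X-u_C$ maps $\km_1(k(C))$ into the finite kernel of $\km_1(k(C))\to\km_1(K)$.
Testing on free elements gives $u_X=u_C$.
Finally, $\pi^a$ of any object of $\Vc$ is a quotient of $\pi^a$ of an object of $\Ec$, compatibly with $\phi$ and $A$.
\end{proof}

\subsection{Commutators}

For a smooth affine curve $X$, the maximal pro-$\ell$ quotient of $\pi_1^{\text{\'et}}(\bar X)$ is free.
So any $f,g\in H(X)$ are the superdiagonal entries of a homomorphism from $\pi^c(X)$ to the unipotent upper triangular $3\times3$ matrices over $\Lambda$.
Its corner entry $\kappa_{f,g}$ satisfies
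\[ \kappa_{f,g}(xy)=\kappa_{f,g}(x)+\kappa_{f,g}(y)+f(x)g(y), \]
and this equation determines it up to an element of $H(X)$.
Its restriction $\omega_{f,g}:Z(X)\to\Lambda$ is therefore a well-defined homomorphism, bilinear in $(f,g)$ and functorial in $X$. One has
\begin{equation}\label{eq:omega}
\omega_{f,g}([a,b])=f(a)g(b)-f(b)g(a),\qquad \omega_{f,g}=-\omega_{g,f}.
\end{equation}
The second identity holds because $\kappa_{f,g}+\kappa_{g,f}-fg$ is a homomorphism.
For $\ell=2$ one also has $\omega_{f,g}(a^2)=f(a)g(a)$.
The group $Z(X)$ is generated by the commutators of the members of a free basis, together with their squares if $\ell=2$.
Letting $f,g$ run through the dual basis, we see that the $\omega_{f,g}$ separate the points of $Z(X)$, and that $\Rc(X)=0$.

\begin{proposition}\label{prop:grouplike}
Let $\phi\in\Out(\pi^c|_\Vc)$, and let $u\in A^\times$ give its action on $\pi^a|_\Vc$. Then $u\in G$.
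\end{proposition}
\begin{proof}
Fix $F$, and let $\sum c_\gamma\gamma$ be the image of $u$ in $\Lambda[\Gamma]$.
Choose $X\in\Ec$ and free elements $e_1,e_2$, represented by units on $X_F$, such that $M=e_1A\oplus e_2A$ is direct.
Let $Y\to X$ be the finite cover of Lemma \ref{lem:kummer}.
The image of $\pi^c(Y)$ in $\pi^c(X)$ is the common kernel of the elements of $M$, so it contains $Z(X)$.
For $f,g\in M$, the function $\kappa_{f,g}$ pulls back to a \emph{homomorphism} on $\pi^c(Y)$, that is, to some $\kappa\in H(Y)$.

Let $a,b\in\pi^a(X)$, and let $y\in\pi^c(Y)$ map to the central element $[a,b]$.
Both $\phi$ and the elements $\tau\in G$ are compatible with $Y\to X$. Hence, on the image of $y$ in $\pi^a(Y)$,
\[ \kappa(uy)=\omega_{f,g}([ua,ub]),\qquad \kappa(\tau y)=\omega_{f,g}([\tau a,\tau b]). \]
By \eqref{eq:omega}, the last expression depends only on the image of $\tau$ in $\Gamma$. Since $\kappa$ is linear, we get
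\[ \omega_{f,g}([ua,ub])=\sum_{\gamma\in\Gamma} c_\gamma\,\omega_{f,g}([\gamma a,\gamma b]). \]
Choose $a$ and $b$ whose values on $M$ are the coordinates of $e_1$ and $e_2$ in the basis $(e_j\gamma)_{j,\gamma}$.
Take $f=e_1\alpha^{-1}$ and $g=e_2\beta^{-1}$, with $\alpha,\beta\in\Gamma$.
The identity becomes $c_\alpha c_\beta=0$ for $\alpha\neq\beta$, and $c_\alpha^2=c_\alpha$.
As $u$ is a unit, its image lies in $\Gamma$. This holds for all $F$, so $u\in G$.
\end{proof}

\subsection{Central Automorphisms}

\begin{proposition}\label{prop:central}
An element $\phi\in\Out(\pi^c|_\Vc)$ which acts trivially on $\pi^a|_\Vc$ is trivial.
\end{proposition}
\begin{proof}
A morphism which is surjective on $\pi^a$ is surjective on the $\ell$-groups $\pi^c$.
So it suffices to show that $\phi_X$ is inner for $X\in\Ec$ with $\dim H(X)\geq2$.

For each $X\in\Ec$, represent $\phi_X$ by $x\mapsto x\cdot\delta_X(x)$, where $\delta_X:\pi^a(X)\to Z(X)$ is a homomorphism. Put
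\[ B_X(f,g)=\omega_{f,g}\circ\delta_X\in H(X). \]
This is bilinear and skew-symmetric.
By \eqref{eq:omega}, $\phi_X$ is inner if and only if there is an $h\in\pi^a(X)$ with $B_X(f,g)=g(h)f-f(h)g$ for all $f,g$.
For $p:Y\to X$ in $\Ec$, the compatibility of $\phi$ with $p$ provides an $h\in\pi^a(X)$ such that
\begin{equation}\label{eq:natural}
p^*B_X(f,g)=B_Y(p^*f,p^*g)+g(h)\,p^*f-f(h)\,p^*g.
\end{equation}

Fix $X$, and choose $F$ with $H(X)\subset V_F$.
Choose free $e_1,e_2,e_3$ such that the sum $H(X)+e_1A+e_2A+e_3A$ is direct, and an affine open $X'\subset X$ with $e_j\in H(X')$. Put $B=B_{X'}$.
By \eqref{eq:natural} for $X'\to X$, it suffices to show that the restriction of $B$ to $H(X)$ has the required form.

Let $x,y\in H(X')$ be free with $xA\cap yA=0$.
Applying \eqref{eq:natural} to the cover of Lemma \ref{lem:kummer} which kills exactly $xA$ gives $B(x,y)\in xA+\Lambda y$.
Symmetrically, $B(x,y)\in\Lambda x+yA$. By skew-symmetry we can therefore write
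\[ B(x,y)=\lambda(x,y)\,x-\lambda(y,x)\,y,\qquad \lambda(x,y),\lambda(y,x)\in\Lambda. \]
If $x,x',y$ are free and $xA+x'A+yA$ is direct, then expanding $B(x+x',y)$ gives $\lambda(x,y)=\lambda(x+x',y)=\lambda(x',y)$.
Taking $x'=e_3$, we find for $f,g\in H(X)$ that
\[ B(e_1+f,e_2+g)=\alpha(g)(e_1+f)-\beta(f)(e_2+g), \]
where $\alpha(g)=\lambda(e_3,e_2+g)$ and $\beta(f)=\lambda(e_3,e_1+f)$.
The coefficients of $e_1$ and $e_2$ show that $\alpha$ and $\beta$ are affine functions. Let $\alpha_0,\beta_0$ be their linear parts.
Taking the bilinear part of both sides gives $B(f,g)=\alpha_0(g)f-\beta_0(f)g$.
Skew-symmetry for independent $f,g$ forces $\alpha_0=\beta_0$, and this linear form is evaluation at some $h\in\pi^a(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves}}

Both maps are injective by Lemma \ref{lem:free}, and the first is surjective by Proposition \ref{prop:end}.
An element $\phi\in\Out(\pi^c|_\Vc)$ acts on $\pi^a|_\Vc$ as some $\tau\in G$ by Proposition \ref{prop:grouplike}.
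Then $\tau^{-1}\phi$ is trivial by Proposition \ref{prop:central}. \qed

\section{Concluding the Proof of the Main Theorem}\label{sec:conclude}

It remains to prove Theorem \ref{thm:connected}. Here $k_0$ need not be perfect.

\subsection{Birational Systems}

\begin{lemma}\label{lem:scalar}
Let $K_0|k_0$ be as in Theorem \ref{thm:milnor}, and let $\abf\subset k_0^\times$ be finite.
Let $\sigma$ be a linear endomorphism of $\km_1(K)$ which preserves the span of $\{t\}$ and the $\{t-a\}$, $a\in\abf$, for every $t\in K_0\smallsetminus k_0$.
Then $\sigma$ acts by a scalar on the image of $K_0^\times$.
Moreover, these spanning classes are linearly independent for some $t$.
\end{lemma}
\begin{proof}
Fix $t$, and a smooth model on which $t$ is a unit and $\sigma\{t\}$ is represented by a unit.
Let $N$ be prime to $\ell$ and to the characteristic.
The polynomials $T^N-a$, $a\in\abf$, have $N$ distinct roots each, and no root in common.
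For large $N$, Lemma \ref{lem:fibers} thus shows that the $\{t^N-a\}$ are linearly independent modulo the span of $\{t\}$ and $\sigma\{t\}$.
The hypothesis for $t^N$ then gives $\sigma\{t\}\in\Lambda\{t\}$.
A linear map preserving every line of a subspace is a scalar on it.
For the last assertion use $t^N$, where $\{t\}\neq0$.
\end{proof}

Let $\phi\in\Autc(\pi^a|_{\Uc_\abf})$ with $\dim\Uc\geq2$, and let $\sigma$ be the associated automorphism of $\km_*(K)$.
The span in Lemma \ref{lem:scalar} is the image of $H(\Gbb_m\smallsetminus\abf)$ under the morphism defined by $t$, so $\sigma$ preserves it.
By the lemma and Theorem \ref{thm:milnor}, $\phi|_\Uc$ is induced by an element of $\Lambda^\times\times G$.
By the last assertion of the lemma, some morphism $U\to\Gbb_m\smallsetminus\abf$ in $\Uc_\abf$ is surjective on $\pi^a$. So this element induces all of $\phi$.

\subsection{Connected Categories}

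Let $\Vc$ be $2$-connected, and let $\phi\in\Autc(\pi^a|_\Vc)$. We follow the reduction of \cite[\S11.2]{Top}.
Suppose that $\Uc_1$ dominates $\Uc_2$, with function fields $K_1\supset K_2$ over $k$, and that $\lambda\in\Lambda^\times\times G$ induces $\phi$ on $\Uc_1$.
Let $\sigma$ be the automorphism of $\km_*(K_2)$ associated with $\lambda^{-1}\phi$.
Then $\sigma-1$ takes values in the finite kernel of $\km_1(K_2)\to\km_1(K_1)$.
If $\dim\Uc_2=1$, this kernel is zero. If $\dim\Uc_2\geq2$, Proposition \ref{prop:identity} applies.
In both cases $\sigma=1$, so $\lambda$ induces $\phi$ on $\Uc_2$.

Now consider a chain $\Uc_0,\ldots,\Uc_{2r}$ as in the definition of $2$-connectedness.
By the previous subsection, $\phi$ is induced on each term of odd index by an element of $\Lambda^\times\times G$, and the same element induces $\phi$ on both neighbors.
Such an element is unique by Lemma \ref{lem:free}, so it is constant along the chain.
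Hence one element induces $\phi$ on all birational systems in $\Vc$.
These contain all positive-dimensional objects, and $\pi^a$ vanishes on the others.

\subsection{Sharpness}

Let $\Vc$ be a category of affine curves which contains a birational system.
Since $\Rc(X)=0$ for all $X\in\Vc$, Lemma \ref{lem:free} gives an embedding $\Lambda[[G]]^\times\hookrightarrow\Autc(\pi^a|_\Vc)$.
If $\#G>2$, then $G$ is infinite by the Artin-Schreier theorem, so it has a finite quotient $\Gamma$ of order $\geq4$.
The group algebra of a finite group of order $\geq4$ has a unit which is not a scalar multiple of a group element \cite[Chapter 13, \S1]{Pas}.
(If $\ell$ divides $\#\Gamma$, one such unit is $1+\sum_{\gamma\in\Gamma}\gamma$.)
Units lift along surjections of finite rings, hence to $\Lambda[[G]]$ by compactness.
We obtain an element of $\Autc(\pi^a|_\Vc)$ which does not come from $\Lambda^\times\times G$.
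This completes the proof of Theorem \ref{thm:connected}, and of the Main Theorem. \qed

\end{document}
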